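\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[left=3.2cm,right=3.2cm,bottom=3cm,top=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Mult}{Mult}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Nonclassification of multiplier algebras]{A short proof of nonclassification for multiplier algebras of operator algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartz and Lupini showed that countable structures cannot classify, up to algebraic isomorphism, the multiplier algebras of operator algebraic varieties in the infinite-dimensional ball. We give a short self-contained proof. It uses varieties made of the origin and one further point on each coordinate axis, whose multiplier algebras are unitized weighted $\ell^2$ algebras. Neither turbulence nor the theory of complete Nevanlinna-Pick spaces is needed. The same proof excludes classification by the orbits of any Polish group action.
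\end{abstract}

\maketitle

\section{Introduction}

Let $\N=\{1,2,\ldots\}$, let $(e_j)_{j\in\N}$ be the standard basis of $\ell^2$, and let $\B_\infty$ be the open unit ball of $\ell^2$. The \emph{Drury-Arveson space} $H^2_\infty$ is the Hilbert space of functions on $\B_\infty$ with reproducing kernel $(1-\langle z,w\rangle)^{-1}$. The monomials form an orthogonal basis of it, with
\begin{equation}\label{eq:norm}
\|z^\alpha\|^2=\frac{\alpha!}{|\alpha|!};
\end{equation}
see \cite{Arv}. A \emph{multiplier} is a function $\varphi$ on $\B_\infty$ such that $\varphi H^2_\infty\subset H^2_\infty$. An \emph{operator algebraic variety} is the joint zero set $V\subset\B_\infty$ of a family of functions in $H^2_\infty$, and its \emph{multiplier algebra} is the complex algebra
\[
\M_V=\{\varphi|_V:\varphi\text{ is a multiplier of }H^2_\infty\}.
\]
By work of Agler and McCarthy \cite{AM}, these algebras model the multiplier algebras of all separable irreducible complete Nevanlinna-Pick spaces.

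Much is known about when $\M_V$ and $\M_W$ are isomorphic; see the survey \cite{SS}. For varieties in a finite-dimensional ball, isometric isomorphism corresponds to conformal equivalence \cite{DRS15}. If the varieties are also homogeneous, then algebraic isomorphism corresponds to linear equivalence \cite{DRS11,Har12}. The main theorem of Hartz and Lupini \cite[Theorems 1.1 and 3.1]{HL} sets a limit to results of this kind.

\begin{theorem}[Hartz--Lupini]\label{thm:main}
Algebraic isomorphism of the algebras $\M_V$, as $V$ ranges over the operator algebraic varieties in $\B_\infty$, is not classifiable by countable structures.
\end{theorem}

The proof in \cite{HL} has four ingredients: Hartz's isomorphism theorem for unitarily invariant spaces \cite{Har17}, a Borel realization of those spaces on varieties, an extension of Hjorth's turbulence theorem \cite{Hjo} to Polish groupoids, and the construction of a turbulent groupoid adapted to log-convex sequences. A shorter proof of the turbulence theorem has since been found \cite{LP}, but we know of no other route to Theorem \ref{thm:main}.

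In this paper we dispense with all four ingredients, and we obtain a stronger conclusion.

\begin{theorem}\label{thm:orbits}
Algebraic isomorphism of the algebras $\M_V$, as $V$ ranges over the operator algebraic varieties in $\B_\infty$, is not classifiable by the orbits of a Polish group action.
\end{theorem}

We work with the varieties $\{0,r_1e_1,r_2e_2,\ldots\}$. Their multiplier algebras can be written down explicitly, and the minimal idempotents show that the algebra remembers exactly the rate of decay of $(r_j)$. Rates of decay encode the relation $E_1$ of eventual equality of sequences of reals. By a theorem of Kechris and Louveau \cite[Theorem 4.2]{KL}, orbits cannot classify $E_1$, and we include a half-page proof of this. Apart from elementary Hilbert space theory, the whole argument uses only the theorems of Baire, Lusin and Fubini and the measurability of analytic sets.

The strategy of passing from comparability of sequences to $E_1$ is due to Rosendal \cite{Ros}. The closest precedent for our use of it is the work of Ando and Matsuzawa \cite{AMa}, who apply it to domains of self-adjoint operators by means of diagonal operators. Proposition \ref{prop:iso} below is an elementary relative of the classification of operator ranges by K\"othe and Fillmore--Williams \cite[Theorem 3.3]{FW}. Discrete sequences in $\B_\infty$ have served as counterexamples before, for instance in the erratum to \cite{DHS}.

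The paper is arranged as follows. Section \ref{sec:borel} fixes the terminology. In Section \ref{sec:algebras} we compute the algebras and reduce $E_1$ to their isomorphism relation. Section \ref{sec:orbits} treats $E_1$ and completes the proof of both theorems. Section \ref{sec:sequences}, which is not needed for them, recovers the result of \cite{HL} on unitarily invariant kernels.

\section{Borel complexity theory}\label{sec:borel}

Let $E$ and $F$ be equivalence relations on Borel spaces $X$ and $Y$. A \emph{Borel reduction} of $E$ to $F$ is a Borel map $f:X\to Y$ such that $x\mathrel{E}y$ holds exactly when $f(x)\mathrel{F}f(y)$. A composition of Borel reductions is again one. We say that $E$ is \emph{classifiable by the orbits of a Polish group action} if it has a Borel reduction to the orbit relation of a continuous action of a Polish group on a Polish space. It is \emph{classifiable by countable structures} if it has a Borel reduction to isomorphism of structures with universe $\N$ in some countable language. The latter is the orbit relation of the continuous action of the Polish group $S_\infty$ by relabelling; see \cite[Section 3.6]{Gao}. Hence Theorem \ref{thm:orbits} implies Theorem \ref{thm:main}.

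As in \cite{HL}, both theorems refer to the relation $\M_V\cong\M_W$ on the set $\mathcal{V}_\infty$ of nonempty operator algebraic varieties in $\B_\infty$. This set carries the Effros Borel structure, which is generated by the sets $\{V:V\cap O\neq\varnothing\}$ for $O\subset\B_\infty$ open.

We will use the following model of $E_1$. Fix a function $\nu:\N\to\N$ that takes every value infinitely often and satisfies $\nu(j)\le j$, for example $1,1,2,1,2,3,\ldots$ From now on $X=\{0,1\}^{\N}$. The \emph{$n$-th block} $x_n$ of a point $x=(x(j))_{j\in\N}$ of $X$ is its restriction to $\nu^{-1}(n)$. In this way $X$ is a product of countably many Cantor spaces, and we set
\[
x\mathrel{E_1}y\iff x_n=y_n\text{ for all but finitely many }n.
\]
Put $t_j(x)=j^2+\nu(j)x(j)$, so that $j^2\le t_j(x)\le j^2+j<(j+1)^2$. The number $|t_j(x)-t_j(y)|$ equals $\nu(j)$ if $x(j)\ne y(j)$, and $0$ otherwise. Therefore
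\begin{equation}\label{eq:code}
x\mathrel{E_1}y\iff \sup_j|t_j(x)-t_j(y)|<\infty .
\end{equation}

\section{Varieties and multiplier algebras}\label{sec:algebras}

Given a nonincreasing sequence $r=(r_j)_{j\in\N}$ in $(0,1/2]$, let
\[
V_r=\{0\}\cup\{r_je_j:j\in\N\}.
\]
This is an operator algebraic variety, being the joint zero set of the polynomials $z_iz_j$ for $i\ne j$ and $z_j(z_j-r_j)$ for $j\in\N$. We identify a function on $V_r$ with the sequence $u=(u_0,u_1,u_2,\ldots)$, where $u_0$ is its value at $0$ and $u_j$ is its value at $r_je_j$.

\begin{lemma}\label{lem:algebra}
A sequence $u$ belongs to $\M_{V_r}$ if and only if $\big((u_j-u_0)/r_j\big)_{j\in\N}\in\ell^2$.
\end{lemma}

\begin{proof}
Suppose that $u$ is the restriction of a multiplier $\varphi$. Then $\varphi=\varphi\cdot1\in H^2_\infty$. For $j,m\in\N$ let $c_{j,m}$ be the coefficient of $z_j^m$ in $\varphi$. These monomials are orthonormal by \eqref{eq:norm}, so $\sum_{j,m}|c_{j,m}|^2<\infty$. Since $r_j\le1/2$, the Cauchy--Schwarz inequality gives
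\[
\Big|\frac{u_j-u_0}{r_j}\Big|^2=\Big|\sum_{m\ge1}c_{j,m}r_j^{m-1}\Big|^2\le\frac43\sum_{m\ge1}|c_{j,m}|^2,
\]
and the right-hand side is summable in $j$.

Conversely, suppose that the numbers $b_j=(u_j-u_0)/r_j$ are square summable. Then $u$ is the restriction of $u_0+\sum_jb_jz_j$, so it suffices to recall why bounded linear functionals on $\ell^2$ are multipliers. The function $z_1$ is one, because $\|z_1z^\alpha\|\le\|z^\alpha\|$ by \eqref{eq:norm}. The kernel of $H^2_\infty$ is invariant under the unitaries of $\ell^2$, and every bounded linear functional is a scalar multiple of $z_1$ composed with a unitary.
\end{proof}

\begin{proposition}\label{prop:iso}
Let $r$ and $s$ be nonincreasing sequences in $(0,1/2]$. The algebras $\M_{V_r}$ and $\M_{V_s}$ are isomorphic if and only if both $r_j/s_j$ and $s_j/r_j$ are bounded.
\end{proposition}

\begin{proof}
If the ratios are bounded, then by Lemma \ref{lem:algebra} the two algebras consist of the same sequences.

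Conversely, let $\Phi:\M_{V_r}\to\M_{V_s}$ be an algebra isomorphism. By Lemma \ref{lem:algebra}, each of the two algebras contains the indicator $\delta_j$ of $\{j\}$ for every $j\in\N$, and each of its elements $u$ satisfies $u_j\to u_0$. In particular, every nonzero idempotent dominates some $\delta_j$ with $j\in\N$, so these are exactly the minimal idempotents. Thus $\Phi(\delta_j)=\delta_{\pi(j)}$ for a permutation $\pi$ of $\N$. Applying $\Phi$ to $u\delta_j=u_j\delta_j$, and then letting $j\to\infty$, we get
\[
\Phi(u)_{\pi(j)}=u_j\quad(j\in\N),\qquad \Phi(u)_0=u_0 .
\]
Take $u=(0,r_1b_1,r_2b_2,\ldots)$ with $b\in\ell^2$. Lemma \ref{lem:algebra}, applied to $\Phi(u)$, shows that $(b_jr_j/s_{\pi(j)})_j\in\ell^2$. A sequence that multiplies $\ell^2$ into itself is bounded, so there is $C$ with $r_j\le Cs_{\pi(j)}$ for all $j$. For each $j$ there is $i\le j$ with $\pi(i)\ge j$, and then
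\[
r_j\le r_i\le Cs_{\pi(i)}\le Cs_j .
\]
The same argument for $\Phi^{-1}$ bounds $s_j/r_j$.
\end{proof}

\begin{corollary}\label{cor:reduction}
There is a Borel reduction of $E_1$ to the relation $\M_V\cong\M_W$ on $\mathcal{V}_\infty$.
\end{corollary}

\begin{proof}
For $x\in X$ let $r_j(x)=2^{-t_j(x)}$, which defines a decreasing sequence $r(x)$ in $(0,1/2]$. By \eqref{eq:code} and Proposition \ref{prop:iso}, we have $x\mathrel{E_1}y$ if and only if $\M_{V_{r(x)}}\cong\M_{V_{r(y)}}$. For any open $O\subset\B_\infty$, the set of $x$ such that $V_{r(x)}$ meets $O$ is open, because $r_j(x)$ depends only on $x(j)$. Hence $x\mapsto V_{r(x)}$ is Borel.
\end{proof}

\section{Orbits of Polish groups}\label{sec:orbits}

The goal of this section is a direct proof of the following theorem from \cite{KL}. We borrow from the standard argument, as presented in \cite[Theorem 9.9]{Kan}, the idea of using Baire category to isolate countably much information in each class. Combining it with Fubini's theorem lets us avoid the embedding and uniformization theorems used there. For other proofs, see \cite[Chapter 8]{Hjo} and \cite[Theorem 4.1.1]{LZ}.

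\begin{theorem}[Kechris--Louveau]\label{thm:KL}
The relation $E_1$ is not classifiable by the orbits of a Polish group action.
\end{theorem}

\begin{proof}
Suppose that a Polish group $G$ acts continuously on a Polish space $Y$, and that $f:X\to Y$ is a Borel reduction of $E_1$ to the orbit relation. Let $\mu$ be the coin-tossing measure on $X$. It is the product of nonatomic probability measures on the blocks. By Lusin's theorem \cite[17.12]{Kec}, there is a closed set $K\subset X$ with $\mu(K)>0$ such that $f|_K$ is continuous. For $x\in K$, the set
\[
F_x=\{(g,y)\in G\times K: gf(x)=f(y)\}
\]
is closed in $G\times K$ and contains $(1,x)$, so it is a nonempty Polish space. Fix a countable base $\mathcal{U}$ for the topology of $G\times K$. For $n\in\N$ and $U\in\mathcal{U}$, let
\[
S_{n,U}=\{x\in K: F_x\cap U\ne\varnothing,\text{ and }y_n=x_n\text{ for all }(g,y)\in F_x\cap U\}.
\]
We show that these countably many sets cover $K$ and are null, which contradicts $\mu(K)>0$.

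\emph{The sets cover $K$.} Let $x\in K$. If $(g,y)\in F_x$, then $y\mathrel{E_1}x$, so $y_n=x_n$ for some $n$. Thus $F_x$ is the union of the closed sets $\{(g,y)\in F_x:y_n=x_n\}$. By the Baire category theorem, one of them contains a nonempty set $F_x\cap U$ with $U\in\mathcal{U}$. This says that $x\in S_{n,U}$.

\emph{Each $S_{n,U}$ is null.} The set of $x\in K$ with $F_x\cap U\neq\varnothing$ is a projection of a Borel set, hence analytic. So is the set of $x\in K$ such that $y_n\ne x_n$ for some $(g,y)\in F_x\cap U$. Analytic sets are $\mu$-measurable \cite[21.10]{Kec}, and $S_{n,U}$ is the difference of these two, so it is measurable. By Fubini's theorem, it now suffices to prove that a nonempty set $T\subset S_{n,U}$ whose points all agree outside the $n$-th block is countable.

Fix $a\in T$. Every $x\in T$ is $E_1$-equivalent to $a$, so $f(x)=h_xf(a)$ for some $h_x\in G$. The map $(g,y)\mapsto(gh_x,y)$ is a homeomorphism of $F_x$ onto $F_a$. It carries $F_x\cap U$ to a nonempty open subset $O_x$ of $F_a$, all of whose points $(g,y)$ satisfy $y_n=x_n$. Distinct points of $T$ have distinct $n$-th blocks, so the sets $O_x$ are pairwise disjoint. As $F_a$ is separable, $T$ is countable.
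\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:orbits}]
A Borel reduction of the relation $\M_V\cong\M_W$ to an orbit relation, composed with the map of Corollary \ref{cor:reduction}, would contradict Theorem \ref{thm:KL}. This proves Theorem \ref{thm:orbits}, and the case $G=S_\infty$ gives Theorem \ref{thm:main}.
\end{proof}

\section{Admissible log-convex sequences}\label{sec:sequences}

Hartz and Lupini deduce Theorem \ref{thm:main} from a result about a particular family of kernels \cite[Theorem 3.2]{HL}. We close by showing that our method covers that family too. Following them, call a positive sequence $(a_n)_{n\ge0}$ \emph{admissible log-convex} if $a_0=1$, the ratios $a_n/a_{n+1}$ are nonincreasing with limit $1$, and $\sum_na_n=\infty$. Two such sequences $a,a'$ are \emph{growth equivalent} if $\log a_n-\log a_n'$ is bounded.

\begin{proposition}\label{prop:growth}
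There is a Borel reduction of $E_1$ to growth equivalence of admissible log-convex sequences.
\end{proposition}

\begin{proof}
Set $t_0(x)=0$, $m_0=0$ and $m_{j+1}=m_j+2^{(j+2)^2}$ for $j\ge0$. Let $\tau_x$ be the function on $[0,\infty)$ that is affine on each interval $[m_j,m_{j+1}]$ and satisfies $\tau_x(m_j)=t_j(x)$. Define $a_n(x)=2^{-\tau_x(n)}$, which depends continuously on $x$.

Since $j+1\le t_{j+1}(x)-t_j(x)\le3(j+1)$, the slopes of $\tau_x$ are positive, and each is at most $6/32$ times the preceding one. Hence $a_n(x)/a_{n+1}(x)$ is nonincreasing with limit $1$. Since $t_{j+1}(x)<(j+2)^2$, the terms $a_n(x)$ with $m_j\le n<m_{j+1}$ add up to at least $1$. So $a(x)$ is admissible log-convex. Finally, $\sup_n|\tau_x(n)-\tau_y(n)|=\sup_j|t_j(x)-t_j(y)|$, and \eqref{eq:code} applies.
\end{proof}

Fix $d\in\N$. For an admissible log-convex sequence $a$, let $\mathcal{H}_a$ be the space on the unit ball of $\mathbb{C}^d$ with reproducing kernel $\sum_na_n\langle z,w\rangle^n$. Hartz's theorem \cite[Corollary 11.7]{Har17}, in the form used in \cite[Section 3]{HL}, states that $\Mult(\mathcal{H}_a)$ and $\Mult(\mathcal{H}_{a'})$ are algebraically isomorphic if and only if $a$ and $a'$ are growth equivalent. With Proposition \ref{prop:growth} and Theorem \ref{thm:KL}, this yields the following strengthening of \cite[Theorem 3.2]{HL}.

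\begin{corollary}
For every $d\in\N$, algebraic isomorphism of the algebras $\Mult(\mathcal{H}_a)$, with $a$ admissible log-convex, is not classifiable by the orbits of a Polish group action.
\end{corollary}

This corrects a side remark following Proposition 5.1 in the arXiv version of \cite{HL}, which is not used in the proofs there. The remark asserts that orbits do classify growth equivalence, because the bounded differences $\log a-\log a'$ form a separable subset of $\ell^\infty$. That set is not separable: as $x$ ranges over the uncountably many points supported on $\nu^{-1}(1)$, the sequences $\log a(x)-\log a(0)$ are bounded and lie at mutual distance $\log2$.

\begin{thebibliography}{99}

\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Complete Nevanlinna-Pick kernels}, J. Funct. Anal. \textbf{175} (2000), 111--124.

\bibitem{AMa} H. Ando and Y. Matsuzawa, \emph{On Borel equivalence relations related to self-adjoint operators}, arXiv:1405.0860.

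\bibitem{Arv} W. Arveson, \emph{Subalgebras of C*-algebras III: Multivariable operator theory}, Acta Math. \textbf{181} (1998), 159--228.

\bibitem{DHS} K. R. Davidson, M. Hartz, and O. M. Shalit, \emph{Multipliers of embedded discs}, Complex Anal. Oper. Theory \textbf{9} (2015), 287--321; erratum, 323--327.

\bibitem{DRS11} K. R. Davidson, C. Ramsey, and O. M. Shalit, \emph{The isomorphism problem for some universal operator algebras}, Adv. Math. \textbf{228} (2011), 167--218.

\bibitem{DRS15} K. R. Davidson, C. Ramsey, and O. M. Shalit, \emph{Operator algebras for analytic varieties}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1121--1150.

\bibitem{FW} P. A. Fillmore and J. P. Williams, \emph{On operator ranges}, Adv. Math. \textbf{7} (1971), 254--281.

\bibitem{Gao} S. Gao, \emph{Invariant descriptive set theory}, CRC Press, Boca Raton, 2009.

\bibitem{Har12} M. Hartz, \emph{Topological isomorphisms for some universal operator algebras}, J. Funct. Anal. \textbf{263} (2012), 3564--3587.

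\bibitem{Har17} M. Hartz, \emph{On the isomorphism problem for multiplier algebras of Nevanlinna-Pick spaces}, Canad. J. Math. \textbf{69} (2017), 54--106.

\bibitem{HL} M. Hartz and M. Lupini, \emph{The classification problem for operator algebraic varieties and their multiplier algebras}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2161--2180; arXiv:1508.07044.

\bibitem{Hjo} G. Hjorth, \emph{Classification and orbit equivalence relations}, Math. Surveys Monogr., vol. 75, Amer. Math. Soc., Providence, 2000.

\bibitem{Kan} V. Kanovei, \emph{Varia: Ideals and equivalence relations, beta-version}, arXiv:math/0610988.

\bibitem{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math., vol. 156, Springer, New York, 1995.

\bibitem{KL} A. S. Kechris and A. Louveau, \emph{The classification of hypersmooth Borel equivalence relations}, J. Amer. Math. Soc. \textbf{10} (1997), 215--242.

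\bibitem{LZ} P. B. Larson and J. Zapletal, \emph{Geometric set theory}, Math. Surveys Monogr., vol. 248, Amer. Math. Soc., Providence, 2020.

\bibitem{LP} M. Lupini and A. Panagiotopoulos, \emph{Games orbits play and obstructions to Borel reducibility}, arXiv:1612.08284.

\bibitem{Ros} C. Rosendal, \emph{Cofinal families of Borel equivalence relations and quasiorders}, J. Symbolic Logic \textbf{70} (2005), 1325--1340.

\bibitem{SS} G. Salomon and O. M. Shalit, \emph{The isomorphism problem for complete Pick algebras: a survey}, arXiv:1412.7817.

\end{thebibliography}

\end{document}
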